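# The Janda–Wang universal equations without double ramification cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janda and Wang found, for each genus $g\ge2$, a universal equation for the descendant Gromov–Witten invariants of any smooth projective variety. Their proof rests on Pixton's formula for the double ramification cycle, and hence on virtual localization in relative orbifold Gromov–Witten theory. We replace that machinery with one observation: a nontrivial torsion line bundle on a curve has no sections. The same observation gives their push-forward relation on $\overline{\mathcal M}_g$, which previously needed a second localization argument.

## 1. Statements

We work over $\mathbb C$ with rational Chow groups, and $[\,\cdot\,]_g$ denotes the codimension-$g$ part. Let $\mathbb E$ be the Hodge bundle and $\lambda_i=c_i(\mathbb E)$. Write $B_k(x)$ for the Bernoulli polynomials, $B_k=B_k(0)$, and
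$$\gamma_d(\psi,\psi')=\sum_{i+j=d}(-\psi)^i(\psi')^j .$$

### Pixton's class

Let $\Gamma$ be a stable graph of genus $g$ with $n$ legs, with gluing map $\xi_\Gamma$. For an edge $e=(h,h')$ put $x_e=\psi_h+\psi_{h'}$.

A *weighting mod $r$* is a function $w$ from half-edges to $\{0,\dots,r-1\}$ that vanishes on legs and sums to $0$ mod $r$ on each edge and at each vertex. The set $W_{\Gamma,r}$ of weightings has $r^{h^1(\Gamma)}$ elements.

Let $f=(f_a)_{0\le a<r}$ be power series with $f_a(\psi,\psi')=f_b(\psi',\psi)$ whenever $r\mid a+b$. Put
$$
G_r(f)=\sum_\Gamma\frac{r^{-h^1(\Gamma)}}{|\mathrm{Aut}\,\Gamma|}\sum_{w\in W_{\Gamma,r}}\xi_{\Gamma*}\prod_{e=(h,h')}\frac{1-\exp\big(-x_e f_{w(h)}(\psi_h,\psi_{h'})\big)}{x_e}\ \in A^*(\overline{\mathcal M}_{g,n}).
$$
The class $P_{g,n}(r)=[G_r(a(r-a))]_g$ is a polynomial in $r$ for large $r$ [JPPZ, Proposition 3]. Pixton's class $\mathsf P^g_g(0,\dots,0)$ is defined as its constant term, which we denote by $P_{g,n}$. We use polynomiality only as part of this definition.

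### Correlators

Let $X$ be a smooth projective variety. Let $\{\phi_\alpha\}$ and $\{\phi^\alpha\}$ be dual bases of $H^*(X)$ with $\phi_1=1$. Repeated Greek indices are summed, with the usual signs for odd classes. Put $\mathbf t=\sum t^\alpha_n\tau_n(\phi_\alpha)$ and $\tilde t^\alpha_n=t^\alpha_n-\delta_{n,1}\delta_{\alpha,1}$.

For a class $c$ on $\overline{\mathcal M}_{g,n}$, set
$$
\langle\!\langle W_1\cdots W_n;c\rangle\!\rangle_g=\sum_{\beta,k}\frac{Q^\beta}{k!}\int_{[\overline{\mathcal M}_{g,n+k}(X,\beta)]^{\rm vir}}W_1\cdots W_n\,\mathbf t^k\;\mathrm{st}^*c .
$$
Here $\mathrm{st}$ forgets the map and the last $k$ markings. The $W_i$ are descendant insertions whose coefficients may be functions of $\mathbf t$. Brackets without $c$ are the usual derivatives of the descendant potential.

Following Liu [L], put $T(W)=\tau_+(W)-\langle\!\langle W\phi^\alpha\rangle\!\rangle_0\,\phi_\alpha$, where $\tau_+(\tau_n(\phi))=\tau_{n+1}(\phi)$.

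**Theorem A** ([JW, Theorem 1]). *For every $X$ and every $g\ge2$,*
$$
\begin{aligned}
&-\sum_n\tilde t^\alpha_n\langle\!\langle\tau_{n+2g-1}(\phi_\alpha)\rangle\!\rangle_g\\
&\quad+\frac12\sum_{i=0}^{2g-2}(-1)^i\Big\{\langle\!\langle\tau_i(\phi_\alpha)\tau_{2g-2-i}(\phi^\alpha)\rangle\!\rangle_{g-1}+\sum_{h=0}^g\langle\!\langle\tau_i(\phi_\alpha)\rangle\!\rangle_h\langle\!\langle\tau_{2g-2-i}(\phi^\alpha)\rangle\!\rangle_{g-h}\Big\}\\
&=\frac{(-1)^gg}{2^{2g-1}}\sum_{m=1}^{g-1}\frac1m\sum_{\mathbf g,\mathbf k,\mathbf l}\ \prod_{i=1}^m\frac{-1}{k_i!}\binom{k_i-1}{l_i}\big\langle\!\big\langle T^{l_{i-1}}(\phi_{\alpha_{i-1}})\,T^{k_i-1-l_i}(\phi^{\alpha_i});P_{g_i,2}\big\rangle\!\big\rangle_{g_i}.
\end{aligned}\tag{1}
$$
*The sum is over $g_i,k_i\ge1$ with $\sum g_i=g-1$ and $\sum k_i=g$, and over $0\le l_i<k_i$. Subscripts are read mod $m$.*

The arXiv text of [JW] prints $T^{l_i}$ where (1) has $T^{l_{i-1}}$. This is a misprint. Their argument yields (1), and the printed version fails for $g=4$ (Section 6).

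To state the cycle-level version, let $\xi_{\mathbf g}:\prod_i\overline{\mathcal M}_{g_i,2}\to\overline{\mathcal M}_g$ glue the second marking of the $i$-th curve to the first marking of the $(i+1)$-st, cyclically. Let $x_i$ be the sum of the two $\psi$-classes at that node. Define
$$
N_g=\sum_{m=1}^{g-1}\frac1m\sum_{\mathbf g,\mathbf k}\xi_{\mathbf g*}\prod_{i=1}^m\frac{-x_i^{k_i-1}}{k_i!}\,P_{g_i,2}.
$$

**Theorem B** ([JW, Theorem 5], with the genus reindexed). *Let $g\ge2$, and let $\iota:\overline{\mathcal M}_{g-1,2}\to\overline{\mathcal M}_g$ be the gluing map. Then*
$$
\iota_*\gamma_{2g-2}(\psi_1,\psi_2)=\frac{(-1)^gg}{2^{2g-2}}\,N_g\quad\text{in }A^{2g-1}(\overline{\mathcal M}_g).
$$

### Previous work

Faber and Pandharipande [FP] identified the left side of (1) with a Hodge integral. They also showed that its analogues of higher degree vanish.

The only proof of Theorem A that I know is that of Janda and Wang. Its essential input is the theorem $\mathsf{DR}_g(A)=2^{-g}\mathsf P^g_g(A)$ of Janda, Pandharipande, Pixton and Zvonkine [JPPZ], combined with $\mathsf{DR}_g(0)=(-1)^g\lambda_g$. The proof of that theorem has two parts:

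1. a comparison of Pixton's sum with Chiodo's Riemann–Roch formula;
2. the main part, a virtual localization on stable maps to an orbifold $\mathbb P^1$ relative to $\infty$, involving maps to rubber.

For Theorem B, Janda and Wang also use a relation of Liu and Pandharipande [LP], which is proved by another virtual localization. A related necklace relation for $\lambda_g\lambda_{g-1}$ was later derived from the Gromov–Witten theory of an elliptic curve [BSS].

### What is new

We prove Theorems A and B with no double ramification cycles, no relative or rubber maps, and no localization. The short Lemma 1 replaces the whole of part 2 above, and part 1 is needed only as a congruence modulo large primes. The argument of Lemma 1, applied to square roots, also replaces [LP]. Every result quoted in Section 2 is already used by the known proof, directly or through [JPPZ].

Several ideas come from earlier work. Rank arguments on spaces of roots were used by Clader and Janda [CJ] in degrees above $g$. Lemma 1 can be viewed as a degenerate case of the Thom–Porteous approach of Chiodo and Holmes [CH] to logarithmic double ramification cycles, though it needs none of that theory. Lemmas 2 and 3 and the rescaling in Proposition 4 adapt [JPPZ, Section 1] and Pixton's $p$-adic argument in the appendix there. The multiplication by $\lambda_{g-1}$ in Section 4 is the idea of Janda and Wang. All of these steps are proved below.

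## 2. Standard facts

**(a) Roots of the trivial bundle** ([C, §2]; see also [JPPZ, §1.2]). An *$r$-stable curve* $\mathcal C$ is a stable pointed curve with a balanced $\mu_r$-orbifold structure at every node. The stack of $r$-stable curves is obtained from $\overline{\mathcal M}_{g,n}$ by locally extracting $r$-th roots of the smoothing parameters of the nodes.

Let $\epsilon:\mathcal R\to\overline{\mathcal M}_{g,n}$ be the stack of triples $(\mathcal C,L,L^{\otimes r}\cong\mathcal O)$. It is smooth and proper. It is a $\mu_r$-gerbe over a finite étale cover of the stack of $r$-stable curves, and the fibre of this cover is the group $\mathrm{Pic}(\mathcal C)[r]$, of order $r^{2g}$.

The characters of $L$ at the nodes form a weighting of the dual graph $\Gamma$. Each weighting arises from exactly $r^{2g-h^1(\Gamma)}$ bundles. Indeed, the kernel of $\mathrm{Pic}(\mathcal C)[r]\to W_{\Gamma,r}$ is the $r$-torsion in the Jacobian of the coarse curve, which has that order.

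**(b) Riemann–Roch for roots** [C, Theorem 1.1.1]. Let $\mathcal L$ be the universal root on the universal curve $\pi$. Consider the stack of points of $\mathcal R$ with a chosen node and a chosen branch of weight $a$. Let $j_a$ be its map to $\mathcal R$, and let $\psi,\psi'$ be the cotangent classes of the two coarse branches. Put $\Delta(f)=\frac r2\sum_aj_{a*}f_a(\psi,\psi')$ and $\tilde\kappa_d=\kappa_d-\sum_i\psi_i^d$. Then for $d\ge1$,
$$
(d+1)!\,\mathrm{ch}_d(R\pi_*\mathcal L)=B_{d+1}\,\epsilon^*\tilde\kappa_d+\Delta\big(B_{d+1}(a/r)\,\gamma_{d-1}\big).\tag{2}
$$
For $r=1$ this is Mumford's formula [M]. It shows that $\mathrm{ch}_d(\mathbb E)=0$ for even $d>0$. We also use the standard restriction formula $\xi_\Gamma^*c(\mathbb E)=\prod_vc(\mathbb E_v)$.

**(c) Riemann–Roch for stable maps** [FP, Proposition 2]. The left side of (1) equals
$$\frac{(2g)!}{B_{2g}}\langle\!\langle\ ;\mathrm{ch}_{2g-1}(\mathbb E)\rangle\!\rangle_g .$$

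**(d) Translation rules** [KM, L]. By the splitting axiom, $\langle\!\langle\ ;\xi_{\Gamma*}\prod_vc_v\rangle\!\rangle_g$ is the product of the brackets $\langle\!\langle\cdots;c_v\rangle\!\rangle_{g(v)}$, with $\phi_\alpha\otimes\phi^\alpha$ inserted at each edge. Moreover,
$$
\langle\!\langle W\cdots;\psi_1c\rangle\!\rangle_g=\langle\!\langle T(W)\cdots;c\rangle\!\rangle_g .
$$
This holds because $\psi_1-\mathrm{st}^*\psi_1$ is the virtual divisor where the first marking lies on a rational tail contracted by $\mathrm{st}$. That divisor contributes $\langle\!\langle W\phi^\alpha\rangle\!\rangle_0\langle\!\langle\phi_\alpha\cdots;c\rangle\!\rangle_g$.

## 3. Torsion line bundles and $\lambda_g$

Fix $g\ge1$ and $n$ with $2g-2+n>0$.

**Lemma 1.** *For every $r\ge1$, we have $r\,\epsilon_*c_g(-R\pi_*\mathcal L)=(-1)^g\lambda_g$.*

*Proof.* By (a), the locus $\mathcal R_0$ where $L$ is trivial is open and closed, and has degree $1/r$ over $\overline{\mathcal M}_{g,n}$. On $\mathcal R_0$ the bundle $\mathcal L$ is pulled back from a torsion line bundle on the base. So $R\pi_*\mathcal L$ has the same rational Chern classes there as $\mathcal O-\mathbb E^\vee$, and $\mathcal R_0$ contributes $(-1)^g\lambda_g$.

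If $s$ is a nonzero section of $L$, then $s^r$ is a nonzero constant, so $s$ trivializes $L$. Hence $H^0(L)=0$ off $\mathcal R_0$. There $-R\pi_*\mathcal L$ is a vector bundle, of rank $g-1$ by Riemann–Roch on a smooth fibre. Its $g$-th Chern class vanishes. ∎

It remains to expand Lemma 1 using (2) and reduce modulo a prime.

**Lemma 2.** *We have $r\,\epsilon_*\exp\Delta(f)=r^{2g}G_r(f)$.*

*Proof.* The boundary of $\mathcal R$ has normal crossings, and the branch belonging to a node $e$ has normal class $-x_e/r$. By the self-intersection formula, $\Delta(f)^k$ is a sum over graphs $\Gamma$ (with factor $1/|\mathrm{Aut}\,\Gamma|$), weightings $w$, and surjections $\{1,\dots,k\}\to E(\Gamma)$. An edge hit $j$ times carries the class $r f_{w(h)}^{\,j}(-x_e)^{j-1}$. After dividing by $k!$ and summing over $k$, each edge carries
$$
r\sum_{j\ge1}\frac{f_{w(h)}^{\,j}(-x_e)^{j-1}}{j!}=r\,\frac{1-\exp(-x_ef_{w(h)})}{x_e}.
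$$
By (a), the stratum $(\Gamma,w)$, counted with its ramification index $r^{|E(\Gamma)|}$, has degree $r^{2g-h^1(\Gamma)}/r$ over $\overline{\mathcal M}_\Gamma$. Pushing forward gives the claim. ∎

Orient the edges of each graph arbitrarily. Write $s(e),t(e)$ for the ends of $e$, and $w_e$ for the weight of its first half.

**Lemma 3.** *Let $p$ be prime, and let $d_e\ge0$ be integers with $d=\sum_ed_e<p-1$. Then $p^{h^1(\Gamma)}$ divides $S=\sum_{w\in W_{\Gamma,p}}\prod_ew_e^{d_e}$.*

*Proof.* Let $\zeta=e^{2\pi i/p}$. In $\mathbb Z[\zeta]$, the prime $p$ is a unit times $(1-\zeta)^{p-1}$. Put
$$F_k(z)=\sum_{a=0}^{p-1}a^kz^a=(z\partial_z)^kF_0(z).$$
Since $F_0\equiv(z-1)^{p-1}$ mod $p$, the polynomial $F_k$ is divisible mod $p$ by $(z-1)^{p-1-k}$ for $k<p$. So $(1-\zeta)^{p-1-k}$ divides $F_k(z)$ for every $z\in\mu_p$.

Let $V$ and $E$ be the sets of vertices and edges. The condition on $w$ at one vertex $v_0$ follows from the others. Imposing the others by characters gives
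$$
p^{|V|-1}S=\sum_{z\in\mu_p^V,\ z_{v_0}=1}\ \prod_eF_{d_e}\big(z_{s(e)}/z_{t(e)}\big).
$$
The right side has $p$-adic valuation at least $|E|-\frac d{p-1}>|E|-1$. The left side is an integer, so it is divisible by $p^{|E|}$. Finally, $h^1(\Gamma)=|E|-|V|+1$. ∎

**Proposition 4.** *We have $P_{g,n}=(-2)^g\lambda_g$.*

*Proof.* Substitute (2) into
$$c(-R\pi_*\mathcal L)=\exp\sum_{d\ge1}(-1)^d(d-1)!\,\mathrm{ch}_d(R\pi_*\mathcal L)$$
and apply Lemmas 1 and 2. In codimension $g$, the factor $r^{2g}$ of Lemma 2 can be absorbed by multiplying each $\mathrm{ch}_d$ by $r^{2d}$. This gives $(-1)^g\lambda_g=[K\cdot G_r(f)]_g$, where
$$
K=\exp\sum_{d\ge1}\frac{(-1)^dr^{2d}B_{d+1}}{d(d+1)}\tilde\kappa_d,\qquad
f_a=\sum_{d\ge1}\frac{(-1)^dr^{2d}B_{d+1}(a/r)}{d(d+1)}\gamma_{d-1}.
$$
Also, by homogeneity, $2^{-g}P_{g,n}(r)=[G_r(\tfrac12a(r-a))]_g$.

Each $r^{2d}B_{d+1}(a/r)$ is a polynomial in $a$ and $r$. It is divisible by $r$ when $d\ge2$, since then $2d>d+1$. So at $r=0$ we have $K=1$ and $f_a=-a^2/2$, which is also the value of $\frac12a(r-a)$. Subtracting the two graph sums term by term, we obtain
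$$
(-1)^g\lambda_g-2^{-g}P_{g,n}(r)=r\sum_\Gamma r^{-h^1(\Gamma)}\sum_{w\in W_{\Gamma,r}}H_\Gamma\big((w_e)_e,r\big)\tag{3}
$$
for finitely many fixed polynomials $H_\Gamma$ with coefficients in $A^g(\overline{\mathcal M}_{g,n})$.

The class $\lambda_g$ and the coefficients of the $H_\Gamma$ and of $P_{g,n}(r)$ span a finite-dimensional $\mathbb Q$-vector space. Fix a basis. Let $r=p$ be a prime so large that all their coordinates are $p$-integral and $\deg H_\Gamma<p-1$.

By Lemma 3, the right side of (3) is $0$ mod $p$. For large $p$ we also have $P_{g,n}(p)\equiv P_{g,n}$ mod $p$. Each coordinate of $(-1)^g\lambda_g-2^{-g}P_{g,n}$ is therefore a rational number whose numerator is divisible by every large prime. Hence it is zero. ∎

## 4. Proof of Theorem A

Suppose a vector bundle $U$ has $\mathrm{ch}_d(U)=0$ for all even $d>0$. Then the logarithm of its Chern polynomial $c_t(U)$ is odd in $t$, so $c_t(U)^{-1}=c_{-t}(U)$. Differentiating the logarithm gives
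$$
\sum_{d\ge1}d!\,\mathrm{ch}_d(U)\,t^{d-1}=c_{-t}(U)\,\partial_tc_t(U).\tag{4}
$$
For $U=\mathbb E$, the coefficient of $t^{2g-2}$ is the well-known identity
$$
(2g-1)!\,\mathrm{ch}_{2g-1}(\mathbb E)=(-1)^{g-1}\lambda_g\lambda_{g-1}.\tag{5}
$$

We now compute $\lambda_{g-1}P_{g,0}(r)$. Three kinds of graph drop out.

* The graph with no edges contributes only in codimension $0$.
* A separating edge has weight $0$, so its edge factor vanishes.
* If $h^1(\Gamma)\ge2$, then $\sum_vg(v)<g-1$, so $\xi_\Gamma^*\lambda_{g-1}=0$.

The remaining graphs are cycles with $m\ge1$ vertices, of genera $g_i\ge1$ summing to $g-1$. On such a cycle, $\lambda_{g-1}$ restricts to $\prod_i\lambda_{g_i}$. The dihedral group of order $2m$ acts on the half-edges of an $m$-gon, including when $m=1,2$. By orbit–stabilizer, $\sum_\Gamma1/|\mathrm{Aut}\,\Gamma|$ becomes $\sum_m\frac1{2m}\sum_{\mathbf g}$.

A weighting of a cycle is a single residue $a$ flowing around it. The $i$-th edge factor is then $-\sum_{k\ge1}a^k(a-r)^kx_i^{k-1}/k!$. Hence
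$$
\lambda_{g-1}P_{g,0}(r)=\Big(\frac1r\sum_{a=0}^{r-1}a^g(a-r)^g\Big)\sum_{m=1}^{g-1}\frac1{2m}\sum_{\mathbf g,\mathbf k}\xi_{\mathbf g*}\prod_{i=1}^m\frac{-x_i^{k_i-1}}{k_i!}\lambda_{g_i}.
$$
The polynomial $\frac1r\sum_{a=0}^{r-1}a^j$ has constant term $B_j$, so the first factor has constant term $B_{2g}$. Take constant terms, and apply Proposition 4 in genus $g$ and in each genus $g_i$:
$$
(-2)^g\lambda_g\lambda_{g-1}=\frac{B_{2g}}2\,(-2)^{-(g-1)}N_g .
$$
By (5), this says
$$
\frac{(2g)!}{B_{2g}}\,\mathrm{ch}_{2g-1}(\mathbb E)=\frac{(-1)^gg}{2^{2g-1}}\,N_g.\tag{6}
$$

Apply $\langle\!\langle\ ;\,\cdot\,\rangle\!\rangle_g$ to (6). By (c), the left side becomes the left side of (1). On the right, expand
$$
x_i^{k_i-1}=\sum_{l_i}\binom{k_i-1}{l_i}\big(\psi_2^{(i)}\big)^{k_i-1-l_i}\big(\psi_1^{(i+1)}\big)^{l_i},
$$
where the superscript names the vertex. Vertex $i$ now carries $\psi_1^{l_{i-1}}\psi_2^{k_i-1-l_i}P_{g_i,2}$, and (d) gives the right side of (1). ∎

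## 5. Proof of Theorem B

Take $n=0$ and $r\in\{1,2\}$. For even $d>0$ we have $B_{d+1}(0)=B_{d+1}(\frac12)=0$, so $\mathrm{ch}_d(R\pi_*\mathcal L)=0$ by (2). Thus (4) applies to the bundle $-R\pi_*\mathcal L$ of rank $g-1$ on $\mathcal R\setminus\mathcal R_0$. The right side of (4) then has degree at most $2g-3$ in $t$, so $\mathrm{ch}_{2g-1}$ vanishes there. As in Lemma 1, only $\mathcal R_0$ contributes:
$$
r\,\epsilon_*\mathrm{ch}_{2g-1}(R\pi_*\mathcal L)=\mathrm{ch}_{2g-1}(\mathcal O-\mathbb E^\vee)=\mathrm{ch}_{2g-1}(\mathbb E).
$$

Evaluate the left side using (2) and the part of Lemma 2 that is linear in $f$. A separating node has weight $0$, and a nonseparating node takes every weight. Since $r^{2g-1}\sum_{a=0}^{r-1}B_{2g}(a/r)=B_{2g}$, we get
$$
\frac{(2g)!}{B_{2g}}\mathrm{ch}_{2g-1}(\mathbb E)=r^{2g}\Big(\kappa_{2g-1}+\sum_{\Gamma}\frac{\xi_{\Gamma*}\gamma_{2g-2}}{|\mathrm{Aut}\,\Gamma|}\Big)+\frac12\,\iota_*\gamma_{2g-2},
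$$
where $\Gamma$ runs over stable graphs with two vertices and one edge. This holds for both $r=1$ and $r=2$, so the class in parentheses is zero. Now (6) gives Theorem B. ∎

Applying (d) to Theorem B shows that
$$\sum_{i=0}^{2g-2}(-1)^i\langle\!\langle T^i(\phi_\alpha)\,T^{2g-2-i}(\phi^\alpha)\rangle\!\rangle_{g-1}$$
equals twice the right side of (1). This is [JW, Corollary 2], with the same subscript corrected.

## 6. The subscript in (1)

This section is not used in the proofs. It shows that the correction to the printed formula is necessary.

By (d), writing $T^{l_i}$ for $T^{l_{i-1}}$ in (1) replaces each edge class $x_i$ in $N_g$ by the vertex class $y_i=\psi_1^{(i)}+\psi_2^{(i)}$. Call the resulting class $N_g'$. Since $\sum x_i=\sum y_i$, the terms with $m=1$ or $m=g-1$ are unchanged. So the two versions agree for $g\le3$.

For $g=4$, only the terms with $m=2$ change. The two orders $\mathbf g=(1,2),(2,1)$ cancel the factor $1/m$, and the sum over $\mathbf k$ is $\frac16(x_1+x_2)^2-\frac1{12}x_1x_2$. Using $P_{1,2}\otimes P_{2,2}=-8\,\lambda_1\otimes\lambda_2$, we find
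$$
N_4'-N_4=-\frac23\,\xi_{(1,2)*}\Big[\big(\psi_1^{(1)}-\psi_1^{(2)}\big)\big(\psi_2^{(1)}-\psi_2^{(2)}\big)\,\lambda_1\otimes\lambda_2\Big].
$$

When $X$ is a point, the coefficient of the monomial $t_3$ in $\langle\!\langle\ ;c\rangle\!\rangle_4$ is $\int\kappa_2\,c$. By [FP, Theorem 2] and the string and dilaton equations,
$$
\int_{\overline{\mathcal M}_{1,2}}\lambda_1\psi_1=\frac1{24},\qquad
\int_{\overline{\mathcal M}_{2,2}}\lambda_2\psi_1\kappa_2=4\int_{\overline{\mathcal M}_{2,1}}\lambda_2\psi_1^2=\frac7{1440}.
$$
For dimension reasons, only the two terms with one $\psi$-class on each vertex contribute. Thus
$$
\int_{\overline{\mathcal M}_4}\kappa_2\,(N_4'-N_4)=\frac43\cdot\frac1{24}\cdot\frac7{1440}\ne0 .
$$
Since (1) holds, the printed version fails in genus $4$.
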